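\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{propn}[lemma]{Proposition}
\newenvironment{pf}{\noindent\emph{Proof.}\ }{\hfill$\Box$\par\bigskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{\bf Vector-Valued Modular Forms with Positive Fourier Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\rho$ be a finite-dimensional representation of $SL_2(\Z)$ for which the spectrum of $\rho(T)$ lies on the unit circle. We determine when $\rho$ carries a weakly holomorphic vector-valued modular form with nonnegative Fourier coefficients. The answer is a finite sign condition, and logarithmic terms are allowed. We also settle the corresponding question for entire forms of large weight and, when $\rho(T)$ has finite order, for nonnegative integer coefficients. The main tool is a modular analog of P\'olya's theorem: a component function that is positive on the imaginary axis acquires positive coefficients when multiplied by a large power of $j$.
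\end{abstract}

\section{Introduction}

The linear theory of vector-valued modular forms is well understood. For a representation $\rho$ of the modular group they make up a free module of rank $\dim\rho$ over a ring of scalar forms \cite{BG}, \cite{KM}, \cite{G}. This says nothing about the signs of their Fourier coefficients. The subject of this paper is the \emph{positivity problem}: for which $\rho$ is there a weakly holomorphic form whose components
\begin{equation}\label{intro}
f_\alpha(\tau)=q^{\mu_\alpha}\sum_{n\ge0}a_\alpha(n)q^n
\end{equation}
are nonzero and have all $a_\alpha(n)\ge0$? And when can the $a_\alpha(n)$ be taken to be integers?

\bigskip
Bantay and Gannon \cite{BG} took up these questions and found necessary conditions. In weight $0$, the matrix $\rho(S)$ must fix a vector with positive entries, and it must map the leading coefficient vector to a nonnegative vector. They also found the Galois symmetry that governs integrality for congruence representations. Calegari, Dimitrov and Tang \cite{CDT} have since proved that integrality forces the congruence property. On the constructive side, Chandra and Mukhi \cite{CM} obtain nonnegative forms in dimension $2$ by adding `quasi-characters' whose sign patterns are known. See \cite{MPS} for dimension $3$, \cite{DM} for recent work on the sign patterns, and \cite{B1}, \cite{B2} for computational approaches. To our knowledge no necessary and sufficient condition has been given in arbitrary dimension, even for representations with finite image.

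\bigskip
We supply one in Theorem \ref{main}. It is easiest to state in weight $0$ when $\rho(S)$ is real and $\rho(T)$ is diagonal with distinct entries. Then a nonnegative form exists if, and only if, \emph{the columns of $\rho(S)$ can be ordered so that the first nonzero entry of each row is positive}. In general the ordered columns are replaced by a \emph{positive chain} of generalized eigenvectors of $\rho(T)$ (Subsection 2.4). The representation need not be unitary or irreducible, and $\rho(T)$ need not be semisimple. When it is not, some components involve $\log q$, and positivity is imposed on a chosen set of components of the shape (\ref{intro}).

\bigskip
Section 3 contains the analytic part of the argument. By a theorem of Poincar\'e \cite{Poi}, extended to several variables by P\'olya \cite{Pol}, a polynomial that is positive on a closed half-line $[0,\infty)$ is a quotient of polynomials with positive coefficients. De Angelis \cite{dA} studied the use of powers of a given polynomial as denominators. We show that powers of $j$, and in suitable cases powers of $E_4$, play the same role for components of vector-valued modular forms. The proof uses the saddle point method in the manner of Hayman \cite{H}. The estimates must be uniform as the saddle approaches the natural boundary, and here we use the polynomial bound for $\rho$ due to Knopp and Mason \cite{KM}.

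\bigskip
In Section 4 we construct forms that are positive on the imaginary axis, starting from the Poincar\'e series of \cite{KM}. This gives the main Theorem and its analog for entire forms (Theorem \ref{entire}). Subsection 4.3 deals with integer coefficients. Subsection 4.4 contains examples, and an application to the positive quasimodular forms studied by Lee \cite{L1}, \cite{L2}: up to powers of $\Delta$ and $E_4$, each such form of level one has positive coefficients.

\bigskip
The problem comes from conformal field theory, where the $a_\alpha(n)$ are dimensions. Since the work of Mathur, Mukhi and Sen \cite{MMS}, the search for forms with nonnegative integer coefficients has been a first step in classifying rational theories. Our results say exactly for which $\rho$ this search can succeed. They do not bound the order of the pole, which corresponds to the effective central charge. Nor do we treat integrality in the logarithmic case.

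\section{Marked representations}

\subsection{Notation}

Let $\Gamma=SL_2(\Z)$, with generators $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, let $\|\gamma\|$ be the largest absolute value of an entry. We write $\tau=x+iy$ and $q^\lambda=e^{2\pi i\lambda\tau}$. The symbols $E_2,E_4,E_6,\Delta$ and $j=E_4^3/\Delta$ have their usual meanings. All coefficients of $E_4$ and $qj$ are positive, and $j(iy)$ is strictly increasing for $y\ge1$. The letters $C$ and $\epsilon$ denote positive constants that may change from line to line.

\medskip
Throughout, $\rho:\Gamma\to GL(V)$ is a complex representation of dimension $p$ such that the eigenvalues of $\rho(T)$ lie on the unit circle, and $k$ is an integer with $\rho(-I)=(-1)^k$. For $\lambda\in\R$ let $V_\lambda$ be the generalized eigenspace of $\rho(T)$ for $e^{2\pi i\lambda}$. Write the unipotent part of $\rho(T)$ as $e^{2\pi iL}$ with $L$ nilpotent.

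A \emph{form} of weight $k$ is a holomorphic $V$-valued function on the upper half-plane such that $F(\gamma\tau)=(c\tau+d)^k\rho(\gamma)F(\tau)$ for $\gamma\in\Gamma$, and
\begin{equation}\label{expansion}
F(\tau)=e^{2\pi i\tau L}\sum_\lambda u_\lambda q^\lambda,\qquad u_\lambda\in V_\lambda,
\end{equation}
with $u_\lambda=0$ for all sufficiently negative $\lambda$. The weight is $k$ unless we say otherwise. We call $F$ \emph{entire} if $u_\lambda=0$ for $\lambda<0$.

Put $\sigma=i^k\rho(S)$. This is an involution, it depends only on $k$ modulo $4$, and
\begin{equation}\label{Slaw}
F(i/z)=z^k\sigma F(iz),\qquad \Re z>0.
\end{equation}
For $\ell\in V^*$ and $u\in V$ define the polynomial $P_{\ell,u}(z)=\ell(e^{-2\pi zL}u)$. Then
\begin{equation}\label{axis}
\ell F(iz)=\sum_\lambda P_{\ell,u_\lambda}(z)\,e^{-2\pi\lambda z}.
\end{equation}
As $z\to\infty$ in the sector $|\arg z|\le\pi/4$, the sum is asymptotic to its first nonzero term.

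\subsection{Polynomial growth and Poincar\'e series}

We need two results from Section 3 of \cite{KM}. We state them in our notation and recall the proofs.

\begin{lemma}[Knopp--Mason]\label{KM}
(a) There are constants $C,K$ such that $\|\rho(\gamma)\|\le C\|\gamma\|^K$ for all $\gamma\in\Gamma$.

\noindent
(b) Let $\lambda<0$ and $u\in V_\lambda$. For every large $w\equiv k\pmod 2$ there is a form of weight $w$ with expansion $e^{2\pi i\tau L}\bigl(uq^\lambda+\sum_{\nu>0}u_\nu q^\nu\bigr)$.
\end{lemma}
\begin{pf}
The Euclidean algorithm with least remainders gives
$\gamma=\pm T^{n_0}ST^{n_1}\cdots ST^{n_t}$, where $\prod(2+|n_\nu|)$ is at most a fixed power of $2\|\gamma\|$. Since $\|\rho(T^n)\|$ grows polynomially in $|n|$, (a) follows.

For (b), take
\[
\sum_{\gamma\in\pm\langle T\rangle\backslash\Gamma}(c\tau+d)^{-w}\rho(\gamma)^{-1}e^{2\pi i(\gamma\tau)(\lambda+L)}u .
\]
The terms do not depend on the coset representatives. For $c\ne0$ choose them with $|a|\le|c|$. Then $\|\gamma\|\le|c|+|d|$, and $\gamma\tau$ is bounded when $y$ is bounded below. By (a), for $w>K+2$ the terms with $c\neq0$ converge absolutely and uniformly on each half-strip $|x|\le C$, $y\ge\epsilon$. Their sum tends to $0$ as $y\to\infty$, so it contributes only positive exponents.
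\end{pf}

\subsection{Markings and real forms}

\begin{defn}
A \emph{marking} of $\rho$ is a list $\ell_1,\dots,\ell_m\in V^*$ of eigenvectors for $\rho(T)$ whose translates $\ell_\alpha\rho(\gamma)$ span $V^*$. The \emph{marked components} of a form $F$ are the functions $f_\alpha=\ell_\alpha F$.
\end{defn}

We fix a marking. Since $\ell_\alpha L=0$, each nonzero $f_\alpha$ has an expansion (\ref{intro}) with $a_\alpha(0)\ne0$. Such a series is \emph{nonnegative} if all $a_\alpha(n)\ge0$, and \emph{positive} if all $a_\alpha(n)>0$. We call $F$ nonnegative, or positive, if every marked component is nonzero and has that property. When $V=\C^p$ and $\rho(T)$ is diagonal, the coordinate functions give the \emph{standard marking}.

\medskip
Let $\gamma^*=\left(\begin{smallmatrix}a&-b\\-c&d\end{smallmatrix}\right)$. Say that $\bar v\in V$ is a \emph{conjugate} of $v\in V$ if
\[
\ell_\alpha\rho(\gamma^*)\bar v=\overline{\ell_\alpha\rho(\gamma)v}\qquad\mbox{for all }\alpha\mbox{ and }\gamma .
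\]
A conjugate is unique if it exists. The relation is symmetric and antilinear, and $\rho(\gamma^*)\bar v$ is a conjugate of $\rho(\gamma)v$. So the vectors that have a conjugate make up a subrepresentation $V'$ with an antilinear involution. Since $T^*=T^{-1}$ and $S^*=-S$, this involution preserves each $V_\lambda\cap V'$ and commutes with $L$ and $\sigma$. Let $V^\R$ be its fixed space, and put $V_\lambda^\R=V^\R\cap V_\lambda$. For the standard marking with $\sigma$ a real matrix, $V^\R=\R^p$.

If a form $F$ takes values in $V'$, then $F^*(\tau)=\overline{F(-\bar\tau)}$ is also a form, because $-\overline{\gamma\tau}=\gamma^*(-\bar\tau)$. Its coefficients are the $\bar u_\lambda$. We call $F$ \emph{real} if it takes values in $V'$ and $F=F^*$. In that case $F(iy)\in V^\R$ and $u_\lambda\in V_\lambda^\R$.

\begin{lemma}\label{real}
A form whose marked components have real coefficients is real.
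\end{lemma}
\begin{pf}
We have $f_\alpha(-\bar\tau)=\overline{f_\alpha(\tau)}$. Replacing $\tau$ by $\gamma\tau$ gives
$\ell_\alpha\rho(\gamma^*)F(-\bar\tau)=\overline{\ell_\alpha\rho(\gamma)F(\tau)}$. So $F(-\bar\tau)$ is the conjugate of $F(\tau)$.
\end{pf}

\subsection{Positive chains}

Let $\Lambda=\{\ell_1,\dots,\ell_m,\ell_1\sigma,\dots,\ell_m\sigma\}$. For $\ell\in\Lambda$ and $u\in V^\R$, the polynomial $P_{\ell,u}$ is real.

\begin{defn}\label{chain}
A \emph{positive chain} is a finite sequence $v_1,\dots,v_t$, each term lying in some $V_\lambda^\R$, with the following property. For every $\ell\in\Lambda$ the polynomials $P_{\ell,v_1},\dots,P_{\ell,v_t}$ are not all zero, and the first nonzero one has positive leading coefficient.
\end{defn}

The next Lemma is immediate from (\ref{Slaw}) and (\ref{axis}).

\begin{lemma}\label{ends}
Let $F$ be a real form. Its marked components are positive at $iy$ for all large and all small $y$ if, and only if, some initial segment of the sequence $(u_\lambda)$, ordered by increasing $\lambda$, is a positive chain. \hfill$\Box$
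\end{lemma}

One can search for a chain greedily. Start with $\Lambda'=\Lambda$. Look for a vector $v$ in some $V_\lambda^\R$ such that the $P_{\ell,v}$ with $\ell\in\Lambda'$ are not all zero, and the nonzero ones have positive leading coefficient. Append $v$ to the sequence, delete from $\Lambda'$ those $\ell$ with $P_{\ell,v}\ne0$, and repeat. If $\Lambda'$ becomes empty, we have a positive chain. If a positive chain exists, the search cannot get stuck, because its first term with $P_{\ell,v}\ne0$ for some $\ell\in\Lambda'$ is always available. There are at most $2m$ steps, and when $L=0$ each is a problem of linear programming.

\section{A theorem of P\'olya type}

\subsection{Statement of the theorem}

In this Section $F$ is a form, $\ell\in V^*$ is an eigenvector for $\rho(T)$, and $f=\ell F$.

\begin{defn}
A vector $u\in V_0$ is \emph{dominant} for $\ell$ if $P_{\ell\sigma,u}\ne0$ and
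$\deg P_{\ell\rho(\gamma),u}\le\deg P_{\ell\sigma,u}$ for all $\gamma\in\Gamma$.
\end{defn}

This is a finite condition, since it suffices to test a basis of the span of the $\ell\rho(\gamma)$. When $L=0$ it says only that $\ell\sigma u\ne0$. To see its meaning, suppose that $F$ is entire. For $c\ne0$, the matrix $\gamma$ maps $-d/c+i/(c^2y)$ to $a/c+iy$. Hence, as $y\to0$,
\begin{equation}\label{cusps}
|f(a/c+iy)|\asymp y^{-k-\deg P},\qquad P=P_{\ell\rho(\gamma),u_0},
\end{equation}
unless $P=0$, in which case $f(a/c+iy)$ is exponentially small. So $u_0$ is dominant exactly when $f$ is not exponentially small at $0$ and grows no faster at any other rational point.

\begin{thm}\label{polya}
Suppose that $f(iy)>0$ for all $y>0$.

\noindent
(a) The series $j^Nf$ is positive for all large $N$.

\noindent
(b) If $F$ is entire and $u_0$ is dominant for $\ell$, then $E_4^Nf$ is positive for all large $N$.
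\end{thm}

We prove the two parts together. Write $f=q^\mu g$, where $g=\sum_{n\ge0}g_nq^n$ and $g_0\ne0$. By hypothesis the $g_n$ are real and $g_0>0$. Let $h=qj$ in case (a) and $h=E_4$ in case (b), so that $h=1+h_1q+\cdots$ has positive coefficients. Put
\[
r=r(y)=\min(y,1),\qquad
\kappa=\kappa(y)=\begin{cases}e^{-2\pi y},&y>1,\\ 1/y,&y\le1,\ \mbox{case (a)},\\ 1,&y\le1,\ \mbox{case (b)}.\end{cases}
\]
In the rest of this Section, constants are independent of $y$ and $N$.

\subsection{Estimates near the imaginary axis}

\begin{lemma}\label{major}
There is $\delta_0\in(0,1/2)$ such that, for every $y>0$, the functions $g$ and $h$ have no zeros in the disk $|\tau-iy|\le\delta_0r$, and on this disk
\[
|\log(g(\tau)/g(iy))|+|\log(h(\tau)/h(iy))|\le C\kappa .
\]
Moreover $\frac{d^2}{dy^2}\log h(iy)\ge\epsilon\kappa/r^2$.
\end{lemma}
\begin{pf}
For large $y$, both assertions follow from $g=g_0+O(q)$ and $h=1+h_1q+O(q^2)$.

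For small $y$, use (\ref{Slaw}) and (\ref{axis}) with $z=i/\tau$. Uniformly for $|\tau-iy|\le y/2$ we get
\begin{equation}\label{atzero}
f(\tau)\sim A z^{k+s}e^{-2\pi\lambda z},\qquad j(\tau)\sim e^{2\pi z},\qquad E_4(\tau)\sim z^4 ,
\end{equation}
where $Az^s$ is the leading term of the first nonzero polynomial $P_{\ell\sigma,u_\lambda}$. In case (b) we have $\lambda=0$. This gives the first assertion. By Cauchy's estimates, (\ref{atzero}) also shows that the second derivative of $\log h(iy)$ is asymptotic to $4\pi/y^3$ in case (a) and to $4/y^2$ in case (b).

On the remaining compact range of $y$, the first assertion holds for small $\delta_0$ because $g(iy)$ and $h(iy)$ are positive. The second derivative is $4\pi^2$ times the variance of the probability distribution $n\mapsto h_ne^{-2\pi ny}/h(iy)$. It is therefore positive and continuous.
\end{pf}

\subsection{Estimates away from the imaginary axis}

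For $|x|\le1/2$ and $y\le1/2$, let $R=R(\tau)$ be the minimum of $|c\tau+d|/y$ over $\gamma\in\Gamma$. At a minimizing $\gamma$,
\[
v:=\Im(\gamma\tau)=1/(yR^2)\ge\sqrt3/2,
\]
so $c\ne0$. We may take $c>0$ and $|a|\le c$. Then $c\le R$ and $|d|\le c/2+yR\le R$. Using $\gamma\tau=a/c-1/(c(c\tau+d))$, we obtain
\begin{equation}\label{sizes}
\|\gamma\|\le2R,\qquad |\gamma\tau|\le1+Rv\le3Rv .
\end{equation}
If $c\ge2$ then $R\ge2$, and if $c=1$ then $R^2\ge1+x^2/y^2$. So for $0<\delta\le1$,
\begin{equation}\label{Rbig}
R^2\ge1+\delta^2\qquad\mbox{whenever }|x|\ge\delta y .
\end{equation}
If $R\le X$, then $cx$ lies within $Xy$ of an integer for some $c\le X$. The set of such $x$ has measure at most $2X^2y$. Summing over dyadic ranges of $R$ gives
\begin{equation}\label{Rint}
\int_{-1/2}^{1/2}R^{-3}\,dx\le16y .
\end{equation}

\begin{lemma}\label{minor}
Fix $\delta\in(0,1/2)$. There are $C,\epsilon>0$ such that, for all large $N$ and all $y>0$,
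\[
\int_{\delta r\le|x|\le1/2}|g(\tau)h(\tau)^N|\,dx\le C\,r\,e^{-\epsilon N\kappa}\,g(iy)h(iy)^N .
\]
\end{lemma}
\begin{pf}
First let $y\le y_0$, where $y_0\le 1/2$ is a sufficiently small constant. Then $|g|\asymp|f|$. With $\gamma$ as above,
\begin{equation}\label{move}
f(\tau)=(c\tau+d)^{-k}\,\ell'F(\gamma\tau),\qquad \ell'=\ell\rho(\gamma^{-1}).
\end{equation}
By Lemma \ref{KM}(a) and (\ref{sizes}), $\|\ell'\|\le CR^K$.

\medskip
\noindent
Case (a). Since $1\le R\le Cy^{-1/2}$ and $v\le1/y$, equations (\ref{expansion}) and (\ref{move}) give $|f(\tau)|\le e^{C/y}$. Also $f(iy)\ge e^{-C/y}$ by (\ref{atzero}). Next,
\[
|j(\tau)|=|j(\gamma\tau)|\le Ce^{2\pi/(yR^2)},\qquad j(iy)\ge e^{2\pi/y}.
\]
By (\ref{Rbig}), $|h(\tau)|\le e^{-\epsilon/y}h(iy)$ on the range of integration. The integral is thus at most $Ce^{(C-\epsilon N)/y}g(iy)h(iy)^N$, which is of the required size for large $N$.

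\medskip
\noindent
Case (b). Let $s=\deg P_{\ell\sigma,u_0}$. By dominance, $\deg P_{\ell',u_0}\le s$. So (\ref{axis}) and (\ref{sizes}) give
\[
|\ell'F(\gamma\tau)|\le C\|\ell'\|\bigl(|\gamma\tau|^s+|\gamma\tau|^pe^{-\epsilon v}\bigr)\le CR^{K+p}v^s .
\]
Since $|c\tau+d|=yR$ and $f(iy)\asymp y^{-k-s}$, it follows that $|f(\tau)|\le CR^{K'}f(iy)$ for a constant $K'$.

Because $E_4$ has positive coefficients and $E_4(iy)\ge y^{-4}$, we have
\[
|E_4(\tau)|\le R^{-4}E_4(iv)\,E_4(iy).
\]
We claim that $E_4(iv)\le R$ on the range of integration. If $R\ge3$, this holds because $E_4(i\sqrt3/2)<3$. If $R<3$, then $v\ge1/(9y_0)$, so $E_4(iv)\le\sqrt{1+\delta^2}\le R$ for small $y_0$. Hence $|E_4(\tau)|\le R^{-3}E_4(iy)$. By (\ref{Rbig}) and (\ref{Rint}), the integral of $R^{K'-3N}$ over $|x|\ge\delta y$ is at most $Cye^{-\epsilon N}$ for large $N$. This is the required bound.

\medskip
Finally let $y\ge y_0$, in either case. Then $r\asymp1$, $\kappa\asymp|q|$ and $|g(\tau)|\le Cg(iy)$. On the range of integration $\arg q$ is bounded away from $0$, so $|1+h_1q|\le1+h_1|q|-\epsilon|q|$. The other coefficients of $h$ are positive and $h(iy)$ is bounded. Therefore $|h(\tau)|\le e^{-\epsilon\kappa}h(iy)$, and the bound follows.
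\end{pf}

\subsection{The saddle point}

We now prove Theorem \ref{polya}. Let $b_N(n)$ be the coefficient of $q^n$ in $gh^N$. Put
\[
\psi(z)=\log g(iz)+N\log h(iz),\qquad M=N\kappa(y).
\]
By Lemma \ref{major} and Cauchy's estimates, for all large $N$ and all $y>0$,
\begin{equation}\label{psi}
|\psi'(y)|\le\frac{CM}{r},\qquad
\frac{\epsilon M}{r^2}\le\psi''(y)\le\frac{CM}{r^2},\qquad
|\psi'''(z)|\le\frac{CM}{r^3},
\end{equation}
the last for $|z-y|\le\delta_0r/2$. In particular $\psi'(y)\to0$ as $y\to\infty$. Also $\psi'(y)\to-\infty$ as $y\to0$, because $\psi''(y)\ge\epsilon N/y^2$ for $y\le1$. So, given $n\ge1$, we can choose $y$ with $\psi'(y)=-2\pi n$.

With this choice, $b_N(n)$ is a positive multiple of
\[
I=\int_{-1/2}^{1/2}\frac{g(\tau)h(\tau)^N}{g(iy)h(iy)^N}\,e^{-2\pi inx}\,dx .
\]
For $|x|\le\delta_0r/2$ the integrand is
\[
\exp\bigl(\psi(y-ix)-\psi(y)-2\pi inx\bigr)
=\exp\bigl(-\tfrac12\psi''(y)x^2+O(M|x|^3/r^3)\bigr).
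\]
Fix $\delta\le\delta_0/2$ so small that the error term is at most $\frac14\psi''(y)x^2$ for $|x|\le\delta r$. By (\ref{psi}), $\delta$ can be taken independent of $N$ and $y$. Substitute $x=r\xi/\sqrt M$, and put $B=r^2\psi''(y)/M$, so that $\epsilon\le B\le C$. The inequality $|e^w-1|\le|w|e^{|w|}$ on $|x|\le\delta r$, together with Lemma \ref{minor} on the rest of the interval, gives
\[
\frac{\sqrt M}{r}\,I=\int_{|\xi|\le\delta\sqrt M}e^{-B\xi^2/2}\,d\xi+O(M^{-1/2})+O(\sqrt Me^{-\epsilon M}).
\]
Hence there is a constant $M_0$ such that $b_N(n)>0$ whenever $M\ge M_0$.

Suppose instead that $M<M_0$, and take $N>M_0$. Then $\kappa(y)<1$, so $y>1$ and $r=1$. By (\ref{psi}), $n\le CM_0$. This leaves a finite set of values of $n$, independent of $N$, to which we add $n=0$. For fixed $n$, the coefficient $b_N(n)$ is a polynomial in $N$ with leading term $g_0(h_1N)^n/n!$. So these coefficients are also positive for large $N$, and Theorem \ref{polya} is proved. \hfill$\Box$

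\section{Existence of positive forms}

\subsection{Positivity on the imaginary axis}

Consider the open convex cone
\[
\mathcal{C}=\{v\in V^\R\mid \ell(v)>0\mbox{ for all }\ell\in\Lambda\}.
\]
It is stable under $\sigma$. By (\ref{Slaw}), the marked components of a real form $F$ are positive on the whole imaginary axis exactly when $F(iy)\in\mathcal{C}$ for all $y\ge1$.

\begin{lemma}\label{values}
Let $y\ge1$, and let $v\in V^\R$ be fixed by $\sigma$. There is a real form $F$ with $F(iy)=v$.
\end{lemma}
\begin{pf}
We work in the representation $V'$. It is enough to find any form with value $v$, for we can then pass to $(F+F^*)/2$. Let $\ell$ be a linear function on $V'$ that vanishes on $F(iy)$ for every form $F$ of weight $k$. We must show that $\ell(v)=0$. If $y=1$, all these values are fixed by $\sigma$, so we may replace $\ell$ by $(\ell+\ell\sigma)/2$ and assume that $\ell=\ell\sigma$.

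The modular derivative $D=q\frac{d}{dq}-\frac{w}{12}E_2$ takes forms of weight $w$ to forms of weight $w+2$. We claim that $\ell D^nF(iy)=0$ for all $n\ge0$. If $y>1$, apply the hypothesis to $(E_4E_6/\Delta)^nD^nF$, noting that $E_4E_6$ does not vanish at $iy$. If $y=1$ and $n$ is even, apply it to $(E_4^2/\Delta)^{n/2}D^nF$. If $y=1$ and $n$ is odd, then $D^nF$ has weight congruent to $k+2$ modulo $4$. Thus $\sigma D^nF(i)=-D^nF(i)$, and $\ell$ kills this vector.

It follows that $\ell F$ vanishes identically for every $F$. Take for $F$ the series of Lemma \ref{KM}(b), of weight $k+12n$, divided by $\Delta^n$. Its leading term shows that $\ell$ vanishes on each $V_\lambda\cap V'$. So $\ell=0$.
\end{pf}

\begin{propn}\label{glue}
Let $G$ be a real form with $G(iy)\in\mathcal{C}$ for $y\ge Y_0$, where $Y_0>1$. Choose an integer $J$ and a number $Y>Y_0$ with $j(iY_0)<J<j(iY)$.

\noindent
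(a) There is a real form $H$ with $H(iy)\in\mathcal{C}$ for $1\le y\le Y$.

\noindent
(b) For any such $H$ and all large $N$, the form $F=j^NG+J^NH$ satisfies $F(iy)\in\mathcal{C}$ for all $y\ge1$.
\end{propn}
\begin{pf}
The vector $v=G(iY_0)+\sigma G(iY_0)$ lies in $\mathcal{C}$ and is fixed by $\sigma$. By Lemma \ref{values}, each point of $[1,Y]$ has a neighborhood on which some real form takes values in $\mathcal{C}$. Choose a finite cover by such neighborhoods, with forms $H_\nu$, and a subordinate partition of unity $\phi_\nu$. By convexity, $\sum\phi_\nu(y)H_\nu(iy)\in\mathcal{C}$ on $[1,Y]$. Since $j(iy)$ is injective on this interval, each $\phi_\nu$ is a uniform limit of real polynomials in $j(iy)$. As $\mathcal{C}$ is open, (a) follows.

For (b), note that $J^{-N}F(iy)$ tends to $H(iy)$ uniformly on $[1,Y_0]$. On $[Y_0,Y]$ both summands lie in $\mathcal{C}$. For $y\ge Y$ we have $j(iy)/J\ge e^{\epsilon y}$, while (\ref{axis}) gives $|\ell H(iy)|\le e^{Cy}\ell G(iy)$ for all $\ell\in\Lambda$. So $\ell F(iy)>0$ there as soon as $\epsilon N>C$.
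\end{pf}

Observe that $j^{-N}F-G=(J/j)^NH$. So any prescribed initial part of the expansion of $G$ is shared by $j^{-N}F$ when $N$ is large.

\subsection{The main theorems}

\begin{thm}\label{main}
For a marked representation $\rho$, the following are equivalent.

\noindent
(a) There is a nonnegative form of weight $k$.

\noindent
(b) There is a positive form of weight $k$.

\noindent
(c) There is a positive chain.
\end{thm}
\begin{pf}
Clearly (b) implies (a). A nonnegative form is real by Lemma \ref{real}, and its marked components are positive on the imaginary axis. So (a) implies (c) by Lemma \ref{ends}.

Let $v_1,\dots,v_t$ be a positive chain. Since $V_\lambda$ depends only on $\lambda$ modulo $1$, we can choose $\lambda_1<\dots<\lambda_t<0$ with $v_\nu\in V_{\lambda_\nu}^\R$. Apply Lemma \ref{KM}(b) to $V'$. For large $n$ it gives a form $Q$ of weight $k+12n$ with
\begin{equation}\label{seed}
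Q(\tau)=e^{2\pi i\tau L}\Bigl(v_1q^{\lambda_1}+\dots+v_tq^{\lambda_t}+\sum_{\lambda>0}u_\lambda q^\lambda\Bigr).
\end{equation}
Replacing $Q$ by $(Q+Q^*)/2$, we may assume that it is real. By Lemma \ref{ends}, the form $G=Q/\Delta^n$ satisfies the hypothesis of Proposition \ref{glue}. We obtain a form $F$ whose marked components are positive on the imaginary axis. By Theorem \ref{polya}(a), its product with a large power of $j$ is positive.
\end{pf}

\begin{thm}\label{entire}
For a marked representation $\rho$, the following are equivalent.

\noindent
(a) There is a nonnegative entire form of some weight $w\equiv k\pmod4$.

\noindent
(b) There is a positive entire form of every large weight $w\equiv k\pmod4$.

\noindent
(c) There is a positive chain whose first term lies in $V_0$ and is dominant for every $\ell_\alpha$.
\end{thm}
\begin{pf}
Again (b) implies (a). If $F$ is nonnegative and entire, then $f_\alpha(iy)$ is bounded away from $0$ as $y\to0$, and $|f_\alpha(x+iy)|\le f_\alpha(iy)$. By (\ref{cusps}), $u_0$ is dominant for each $\ell_\alpha$. Together with Lemma \ref{ends}, this gives (c).

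Assume (c), and construct $F$ as in the previous proof. Here $\lambda_1$ is an integer. By the remark after Proposition \ref{glue}, we can arrange that the leading term of $F$ is $e^{2\pi i\tau L}v_1q^{-e}$ for a positive integer $e$. Then $\Delta^eF$ is entire with $u_0=v_1$, and its marked components are positive on the imaginary axis. By Theorem \ref{polya}(b), $E_4^N\Delta^eF$ is positive for all large $N$. Its weight is $k+12e+4N$.
\end{pf}

Suppose that $\rho(T)$ is diagonal with distinct entries, that $\sigma$ is real, and that the marking is standard. The nonzero terms of a positive chain are then multiples of coordinate vectors. Each coordinate vector must occur, and its first occurrence must be a positive multiple. Later occurrences have no effect on Definition \ref{chain}. This proves the criterion stated in the Introduction.

\begin{cor}\label{columns}
Under these assumptions, a nonnegative form exists if, and only if, the columns of $\sigma$ can be ordered so that the first nonzero entry of each row is positive. \hfill$\Box$
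\end{cor}

\subsection{Integer coefficients}

In this Subsection $k=0$, $V=\C^p$, the matrix $\rho(T)$ is diagonal of finite order, and the marking is standard. We use the following known facts.

First, if a form for $\rho$ has linearly independent components with integer coefficients, then $\ker\rho$ contains a principal congruence subgroup $\Gamma(n)$. This is the vector-valued unbounded denominators theorem \cite[Section 7.3]{CDT}, applied after multiplying by a power of $\Delta$.

Second, the spaces of cusp forms of weight at least $2$ on $\Gamma(n)$ have bases with integer coefficients \cite[Theorem 3.52]{Sh}.

Third, let $\zeta=e^{2\pi i/n}$. For $e$ prime to $n$, let $\theta_e$ be the automorphism $\zeta\mapsto\zeta^e$ of $\Q(\zeta)$. For $\gamma\in\Gamma$, let $\gamma_e\in\Gamma$ be congruent to $\left(\begin{smallmatrix}a&eb\\e^{-1}c&d\end{smallmatrix}\right)$ modulo $n$. If $f$ is a modular function of level $n$ with coefficients in $\Q(\zeta)$, then so is $f\circ\gamma$, and
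\begin{equation}\label{shimura}
\theta_e(f\circ\gamma)=(\theta_ef)\circ\gamma_e ,
\end{equation}
where $\theta_e$ acts on coefficients \cite[Section 6.2]{Sh}.

\medskip
Condition (ii) below is the Galois symmetry of \cite{BG}.

\begin{thm}\label{integral}
There is a form for $\rho$ with linearly independent components and nonnegative integer coefficients if, and only if, the following all hold.

\noindent
(i) $\ker\rho$ contains $\Gamma(n)$ for some $n$.

\noindent
(ii) The matrices $\rho(\gamma)$ have entries in $\Q(\zeta)$, and $\theta_e(\rho(\gamma))=\rho(\gamma_e)$ for all $\gamma$ and $e$.

\noindent
(iii) There is a positive chain consisting of vectors in $\Q^p$.

\noindent
In that case the form can be chosen positive.
\end{thm}
\begin{pf}
Suppose that such a form $F$ exists. The first fact gives (i). The coefficient vectors of $F$ are rational and span $\C^p$. So the identity $F\circ\gamma=\rho(\gamma)F$ and the third fact give (ii). Lemma \ref{ends} gives (iii).

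Conversely, assume (i)--(iii). Taking $e=-1$ in (ii) shows that $V^\R=\R^p$. For a positive integer $b$, let $\mathcal{M}_b$ be the space of forms all of whose exponents exceed $-b$. Multiplication by $\Delta^b$ identifies it with a space of $p$-tuples of cusp forms on $\Gamma(n)$. This space is cut out by linear equations over $\Q(\zeta)$, and it is stable under each $\theta_e$ by (ii) and (\ref{shimura}). It is therefore defined over $\Q$. By the second fact, $\mathcal{M}_b$ has a basis with integer coefficients.

Append the coordinate vectors to the chain in (iii). The result is again a positive chain. The requirement (\ref{seed}) on the form $G$ in the proof of Theorem \ref{main} is a system of affine equations with rational coefficients on some $\mathcal{M}_b$. It has a real solution, hence a rational one. The components of $G$ are linearly independent because the chain spans $\C^p$.

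The condition on $H$ in Proposition \ref{glue}(a) is open, so $H$ can also be chosen rational. After multiplying $G$ and $H$ by positive integers, both have integer coefficients. So does $F=j^NG+J^NH$. For large $N$ its components are linearly independent, by the remark after Proposition \ref{glue}. Now apply Theorem \ref{polya}(a).
\end{pf}

In conformal field theory one also asks that the vacuum component have leading coefficient $1$. The passage from $G$ to the final positive form does not change the leading coefficient of any component. So, under (i) and (ii), prescribed leading coefficients occur for a positive integral form as soon as they occur for an integral form whose components are positive near the two ends of the imaginary axis.

\subsection{Examples and further consequences}

Consider the two matrices
\[
\frac13\begin{pmatrix}-1&2&2\\2&-1&2\\2&2&-1\end{pmatrix},\qquad
\frac12\begin{pmatrix}1&-1&\sqrt2\\-1&1&\sqrt2\\ \sqrt2&\sqrt2&0\end{pmatrix}.
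\]
The first is $\rho(S)$ for the tetrahedral representation, with $\rho(T)=\mathrm{diag}(1,\omega,\omega^2)$ and $\omega=e^{2\pi i/3}$. It fixes a positive vector, but Corollary \ref{columns} shows that there is no nonnegative form of weight $0$. The same is then true of its sum with the trivial representation, although that sum has both a positive fixed vector and a nonnegative column.

The second is $\rho(S)$ for the integral form
\[
\bigl(\mathfrak{f}_1^{-1}+\mathfrak{f}^{-1},\ \mathfrak{f}_1^{-1}-\mathfrak{f}^{-1},\ \sqrt2\,\mathfrak{f}_2^{-1}\bigr)
\]
built from Weber's functions. No column is strictly positive, and the third component $q^{-1/24}\prod(1-q^{2n-1})$ has coefficients of both signs. Nevertheless the order $3,1,2$ satisfies Corollary \ref{columns}, and positive integral forms exist.

\medskip
We end with a logarithmic example. In the terminology of \cite{L1}, \cite{L2}, it compares positive quasimodular forms with completely positive ones.

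\begin{thm}
Let $f\in\R[E_2,E_4,E_6]$ be homogeneous. Then $f(iy)>0$ for all $y>0$ if, and only if, $E_4^Nf=\Delta^eg$ for some integers $N,e\ge0$ and some quasimodular form $g$ whose $q$-series is positive.
\end{thm}
\begin{pf}
Sufficiency is clear. For necessity, write $f=\sum_{\nu=0}^sf_\nu E_2^\nu$ with $f_\nu$ modular. After dividing by a power of $\Delta$, we may assume that the constant terms $c_\nu$ of the $f_\nu$ are not all zero. Let $w$ be the weight of $f$. The transformation law of $E_2$ shows that
\[
F(\tau)=\sum_{\nu=0}^sf_\nu(\tau)\Bigl(E_2(\tau)(\tau-X)+\frac6{\pi i}\Bigr)^\nu(\tau-X)^{s-\nu}
\]
is an entire form of weight $w-s$ for the usual action of $\Gamma$ on polynomials in $X$ of degree at most $s$. We have $f=\ell F$, where $\ell$ is $(-1)^s$ times the coefficient of $X^s$.

The term $e^{2\pi i\tau L}u_0$ equals $Q(\tau-X)$, where
\[
Q(Z)=\sum_\nu c_\nu\Bigl(Z+\frac{6}{\pi i}\Bigr)^\nu Z^{s-\nu}\ne0 .
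\]
For $c\ne0$, the functional $\ell\rho(\gamma)$ is a nonzero multiple of evaluation at a rational value of $X$. So $P_{\ell\rho(\gamma),u_0}$ has the same degree as $Q$. For $c=0$ it is constant. Thus $u_0$ is dominant for $\ell$, and Theorem \ref{polya}(b) applies.
\end{pf}

\end{document}
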